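\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\pl}{{\mathbf P^1}}
\newcommand{\dpp}{{\check{\mathbf P}^2}}
\newcommand{\hd}{\check h}
\newcommand{\dd}{\check d}
\newcommand{\qd}{\check q}
\newcommand{\Ed}{\check E}
\newcommand{\Pd}{\check P}
\newcommand{\sd}{\check\sigma}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calC}{\mathcal C}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eps}{\epsilon}

\title[Rational Plane Curves with Many Cusps]
{Characteristic Numbers of Rational Plane Curves\\ with Arbitrarily Many Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give recursive formulas for the characteristic numbers of rational plane
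curves of any degree with any number of cusps, under point, tangent and flag
conditions. An arbitrary Schubert condition may also be imposed on one cusp
and its tangent line. The formulas come from stable Legendrian maps to the
variety of flags.
\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's recursion counts the rational plane curves of degree $d$ through
$3d-1$ general points. These curves have only nodes. Each cusp costs one
parameter and lowers the class by one, so a rational curve with $\kappa$ cusps
has class $\dd=2d-2-\kappa$ and depends on $3d-1-\kappa$ parameters.
Pl\"ucker's formulas allow $\kappa$ to be as large as $3(d-2)/2$. Ernstr\"om
and Kennedy \cite{EK} found a recursive algorithm for the characteristic
numbers of these families when $\kappa\le1$.

We remove the restriction on $\kappa$. For all $d\ge2$ and $\kappa\ge0$,
Theorem \ref{main} determines the following numbers recursively:
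\begin{align*}
N_{d,\kappa}(a,b,c)={}&\text{the number of rational curves of degree $d$,
with $\kappa$ ordinary cusps}\\
&\text{and otherwise only nodes, that contain $a$ general points, touch}\\
&\text{$b$ general lines, and touch $c$ more at assigned general points}\\
&\quad(a+b+2c=3d-1-\kappa);\\
C_{d,\kappa}(a,b,c;\gamma)={}&\text{the number of such curves with a marked
cusp which, with its}\\
&\text{tangent line, satisfies a general Schubert condition $\gamma$}\\
&\quad(a+b+2c+\operatorname{codim}\gamma=3d-1-\kappa).
\end{align*}
There are six choices of $\gamma$: no condition, cusp on a line, cusp at a
point, cuspidal tangent through a point, cuspidal tangent assigned, and both
cusp and tangent assigned. The algorithm of \cite{EK} gives $N_{d,0}$, and
$C_{d,1}$ for the first three choices. By duality, our formulas also allow a
condition on one flex in place of one cusp.

Like Ernstr\"om and Kennedy, we lift plane curves to the variety $I$ of flags.
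The lifts are Legendrian curves of bidegree $(d,\dd)$, so the number of cusps
is recorded by the homology class. Instead of taking the closure of one family
of lifts, we consider all stable Legendrian maps. They form the zero locus of
a section of a vector bundle, and the potential $\Psi$ of its virtual class
satisfies recursions of Kontsevich's type. This potential counts trees of
curves. We show that it is related to the potential $\Phi$ of the numbers
$N_{d,\kappa}$ by a simple rule: the formal maps
$$
t\mapsto t+\nabla\Psi(t)\qquad\text{and}\qquad u\mapsto u-\nabla\Phi(u)
$$
of the cohomology of $I$ are inverse to each other. A condition on a cusp
requires two further calculations, one of an excess intersection along double
lines and one of the boundary divisors of the space of lifts.

The paper is arranged as follows. In \S\ref{maps} we introduce the space of
stable Legendrian maps. In \S\ref{numbers} we express the characteristic
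numbers as intersection numbers. In \S\ref{components} we describe the
components and the boundary divisors that affect them. In \S\ref{potentials}
we translate these descriptions into identities among potentials. In
\S\ref{recursion} we state the algorithm and give examples.

We do not treat curves of positive genus, or conditions imposed on two or more
cusps at once. In the latter problem deeper strata of multiple lines
contribute, and we have not determined their contributions.

Besides \cite{EK}, the case $\kappa\le1$ is treated by Pandharipande
\cite{Pan}, Ran \cite{Ran}, Graber, Kock and Pandharipande \cite{GKP}, and
Kock \cite{Kock}. Curves with a single cusp have been counted in higher
dimensions \cite{Zin,Ngu} and in every genus \cite{GS}; see also \cite{BCMP}.
Kazarian's multisingularity formulas \cite{Kaz} allow several cusps, but they
concern a fixed list of singularities, whereas the number of singular points
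of our curves grows with $d$.

The closest work in method is Muratore's, on contact curves in
odd-dimensional projective spaces, which follows \cite{LV,Amo}. The
description of contact maps as a zero locus \cite{Mur1}, and the idea of
isolating irreducible curves by subtracting trees \cite{Mur2}, are found
there. In the flag variety, multiple covers of lines and pencils also form
components of excess dimension, which must be controlled. Our use of the
relations from $\overline M_{0,4}$ follows the reconstruction theorem of
\cite{KM}, and our use of the cotangent class follows \cite{GKP}.

\section{Stable Legendrian maps}\label{maps}

We work over $\mathbf C$, with the rational intersection theory of
Deligne--Mumford stacks \cite{Vis}. Let $I\subset\pp\times\dpp$ be the
incidence variety, with projections $\rho,\check\rho$ and hyperplane classes
$h,\hd$. Then $h^3=\hd^3=0$ and $h\hd=h^2+\hd^2$. As in \cite{EK} we use the
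basis
$$
(T_0,\dots,T_5)=(1,h,h^2,\hd,\hd^2,h^2\hd),
$$
in which the diagonal has class $\sum T_s\times T_{5-s}$.

Let $L=\mathcal O(1,1)$ and $\ell=h+\hd$. The contact form
$\theta\in H^0(\Omega_I\otimes L)$ is invariant under $G=PGL_3$. In the chart
given by a point $(x,y)$ and a slope $p$, it is $dy-p\,dx$. A curve is
\emph{Legendrian} if $\theta$ vanishes on it. Its \emph{bidegree}
$\beta=(d,\dd)$ consists of its degrees against $h$ and $\hd$, and its
\emph{total degree} is $n=d+\dd$.

The fibers of $\rho$ are Legendrian curves of bidegree $(0,1)$ and class
$h^2$; we call them \emph{pencils}. The fibers of $\check\rho$ have bidegree
$(1,0)$ and class $\hd^2$; we call them \emph{lines}. A \emph{fiber} is a
curve of either kind. Every other integral Legendrian curve is the curve of
tangent flags of a plane curve of degree $d\ge2$ and class $\dd\ge2$. The
stabilizer of a point of $I$ is connected. It fixes the directions of the two
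fibers, and acts transitively on the other directions in the contact plane.

For $\beta\ne0$ let $M_\beta=\overline M_{0,0}(I,\beta)$. Since $I$ is
homogeneous, this stack is smooth and proper of dimension $2n$, and the
parameters that smooth the nodes of a stable map are part of a local
coordinate system \cite{FP}. Let $\pi$ be the projection of the universal
curve, $e$ its map to $I$, and $K=c_1(\omega_\pi)$. For a stable map
$f\colon C\to I$ we have $H^0(C,f^*L^{-1})=0$. Hence
$$
\calF=\pi_*(\omega_\pi\otimes e^*L)
$$
is a vector bundle of rank $n-1$. The zero locus $Z_\beta$ of its section
$f^*\theta$ is the stack of \emph{stable Legendrian maps}. Its components have
dimension at least $n+1$, and it carries the localized top Chern class
$[Z_\beta]^{\vir}\in A_{n+1}(Z_\beta)$. Where $Z_\beta$ is smooth with normal
bundle $N$, this class is $c_{\mathrm{top}}(\calF/N)$
\cite[\S6.3, \S14.1]{Ful}.

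For $\gamma\in A^*(I)$ put $\bar\gamma=\pi_*e^*\gamma$. Thus $\bar1=0$,
$\bar T_1=d$ and $\bar T_3=\dd$. The classes $\bar T_2,\bar T_4,\bar T_5$ are
the conditions of meeting a pencil, a line and a point of $I$.

We shall use Kleiman's theorem \cite{Kle}: for any morphism from a variety to
$I$, the inverse image of a general translate of a subvariety is empty or has
the expected dimension, and it is smooth if both varieties are. Define the
\emph{rank} of a family of stable maps to be the dimension of the family of
their images. If $a+b+2c$ exceeds the rank, no member meets $a$ general
pencils, $b$ general lines and $c$ general points. This gives the following.

\begin{lem}\label{negligible}
A cycle of dimension $n+1$ on $Z_\beta$ has degree zero against every product
$\prod\bar\gamma_i$ if its support has rank at most $n$. It has degree zero
against every product $\pi_*(Ke^*\gamma)\prod\bar\gamma_i$ if its support has
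rank at most $n-1$.
\end{lem}

\section{Characteristic numbers}\label{numbers}

Let $V^\circ_\beta\subset Z_\beta$ be the open substack of birational maps
from $\pl$, and let $V_\beta$ be its closure. It is empty for $n=2,3$. For
$n=1$ it is the plane of lines or of pencils. The next proof is a Legendrian
form of the classical dimension count for Severi varieties.

\begin{prop}\label{smooth}
The stack $V^\circ_\beta$ has pure dimension $n+1$. Its general members are
immersions, and at an immersion the section $f^*\theta$ is transverse to zero.
For $n\ge4$, the image in $\pp$ of a general member of any component has
$2d-2-\dd$ ordinary cusps and otherwise only nodes.
\end{prop}

\begin{proof}
For $v\in H^0(f^*T_I)$ put $\phi=\theta(v)$. This lies in $H^0(f^*L)$, which
has dimension $n+1$. In a local trivialization of $L$, the derivative of
$f^*\theta$ in the direction $v$ is
\begin{equation}\label{cartan}
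d\phi+d\theta(v,df).
\end{equation}
Let $f$ be a general member of an irreducible family
$W\subset V^\circ_\beta$, and let $v$ be tangent to $W$. Then (\ref{cartan})
vanishes. If $\phi=0$, it follows that $v$ is generically tangent to the image
of $f$. A birational map is determined by its image and the characteristic is
zero, so $v\mapsto\phi$ is injective on the tangent space of $W$. Hence
$\dim W\le n+1$. If $df$ vanishes at some point, then so does $d\phi$, and
$\dim W\le n$. This proves the assertions on dimension and on immersions.

At an immersion, $v\mapsto d\theta(v,df)$ maps the pulled-back contact plane
onto $\omega\otimes f^*L$, with kernel $T_\pl$. Since $H^1(T_\pl)=0$, the map
(\ref{cartan}) is surjective.

Let $n\ge4$, and suppose that the general plane curve in some component has a
point of multiplicity at least $3$. The members having such a point at the
origin form a family of dimension at least $n-1$. Choose the axes so that no
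branch is vertical. Along this family $\phi=\delta y-p\,\delta x$ vanishes on
each branch to an order at least the multiplicity of that branch. So the
dimension is at most $n-2$, a contradiction.

If instead two smooth branches are tangent, fix their common flag to be
$x=y=p=0$. The resulting family has dimension at least $n-2$. But $\phi$
vanishes doubly on both branches, so the dimension is at most $n-3$. Finally,
a unibranch double point with immersed lift is an ordinary cusp. The number of
cusps follows from Pl\"ucker's formula.
\end{proof}

Let $\beta=(d,2d-2-\kappa)$, so that $n+1=3d-1-\kappa$. Let $\calK$ be the
closure of the locus of cusps in the universal curve over $V_\beta$. By
Proposition \ref{smooth} and Kleiman's theorem, the numbers in the
introduction are finite and equal to
\begin{equation}\label{enum}
\begin{aligned}
N_{d,\kappa}(a,b,c)&=\int_{V_\beta}\bar T_2^a\,\bar T_4^b\,\bar T_5^c,\\
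C_{d,\kappa}(a,b,c;\gamma)&=\int_{\calK}e^*\gamma\cdot
\pi^*(\bar T_2^a\,\bar T_4^b\,\bar T_5^c).
\end{aligned}
\end{equation}
Each solution is counted once.

\section{Components and boundary divisors}\label{components}

For $f\colon C\to I$ in $Z_\beta$, let $\overline C$ be obtained by collapsing
each connected union of contracted components to a point. We call $f$
\emph{simple} if each component of $\overline C$ maps birationally onto its
image, and components that meet have different images. A node is
\emph{ordinary} if its branches are immersed with distinct tangents. A point
of $\overline C$ with $k\ge3$ branches has \emph{defect} $k-2$, and a node
that is not ordinary has defect $1$. The defect of $f$ is the sum of these
numbers.

\begin{lem}\label{glue}
Let $D$ be an integral Legendrian curve. Consider the pairs consisting of a
point of the normalization of $D$ and a pointed member of $V^\circ_\beta$,
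with the same image in $I$. They form a family of pure dimension $n$. The
general pair in each component glues to an ordinary node, unless both curves
are lines or both are pencils.
\end{lem}

\begin{proof}
By homogeneity, the pointed members through a given point form a family of
pure dimension $n-1$. Each component is invariant under the stabilizer of the
point, and its general member is immersed at the marking. If the tangent
direction at the marking is constant, it is one of the two fixed directions.
The general member is then tangent to a fiber at a general point, so it is a
fiber. If $D$ has this same direction at a general point, it is a fiber of the
same kind.
\end{proof}

Let $\tau$ be a tree whose vertices carry nonzero bidegrees $\beta_v$ with sum
$\beta$. Let $V_\tau$ parametrize the collections of members of the
$V_{\beta_v}$, with one marking for each incident edge, whose values agree
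along each edge. By homogeneity $V_\tau$ has pure dimension $n+1$, and its
class is obtained by inserting the diagonal of $I$ at each edge. Call an edge
\emph{bad} if it joins two lines or two pencils. If $\tau$ has no bad edge,
the general members of $V_\tau$ are simple of defect zero, by Lemma
\ref{glue}.

Take such a general member $f_0$, of total degree $n-1$, with a component that
is a fiber $R$. Replace $R$ by a stable cover $B\to R$ of genus zero and
degree two. Reattach the $k$ adjacent components at points $z_1,\dots,z_k$ of
$B$ over their former points of attachment. We call the result a
\emph{doubling}.

\begin{prop}\label{dimension}
(1) The simple maps of defect $\delta$ have rank at most $n+1-\delta$. If
$\delta>0$, they form a family of dimension at most $n$.

(2) The maps that are not simple have rank at most $n$. In an irreducible
family of such maps of rank $n$, the general member is a doubling.
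\end{prop}

\begin{proof}
(1) Build $\overline C$ one component at a time. The first component, of total
degree $m$, depends on $m+1$ parameters. By Lemma \ref{glue}, each further
component of total degree $m$ adds $m$ parameters. It adds at most $m-1$ if it
is attached at a point that is already singular, or if the new node is not
ordinary. This proves the bound on the rank. The contracted components over a
point with $k$ branches add only $k-3$ parameters, which proves the second
bound.

(2) The reduced image has total degree $n'\le n-1$, and it is the image of a
simple map of total degree $n'$. So the rank is at most $n'+1$. If it is $n$,
then $n'=n-1$. Exactly one fiber $R$ is then covered twice, and since $f$ is
not simple the covering subcurve $B$ is connected. Replacing $B$ by $R$ gives
a family of simple maps of total degree $n-1$ and rank $n$. By (1) its general
member is general in some $V_\tau$.
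\end{proof}

\subsection*{Local equations}
Near a node $z_j$ the universal curve has the form $uv=\eps_j$. In a chart
around $f(z_j)$, write
$$
x=x_0+\sum_{i\ge1}(x_iu^i+x_i'v^i),\qquad
p=p_0+\sum_{i\ge1}(p_iu^i+p_i'v^i).
$$
Integration around the vanishing cycle is a holomorphic linear form on $\calF$
which extends the residue at $z_j$. Up to a constant, its value on $f^*\theta$
is
\begin{equation}\label{residue}
r_j=\sum_{i\ge1}i\,\eps_j^i\,(x_ip_i'-x_i'p_i)=\eps_j\,(a_j+O(\eps_j)),
\qquad a_j=x_1p_1'-x_1'p_1.
\end{equation}
Here $a_j\ne0$ exactly when the node is ordinary. Thus \emph{an ordinary node
cannot be smoothed within $Z_\beta$}.

The common kernel of the residues on $H^0(\omega_C\otimes f^*L)$ is
$\bigoplus_vH^0(\omega_{C_v}\otimes f^*L)$. A count of dimensions shows that
the residues are independent if no component is contracted. If there is one
contracted component, with three nodes, the only relation is that its three
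residues have sum zero.

Complete a basis of the residues to a frame of $\calF^\vee$. On the stratum
$\eps=0$, the additional equations say that the individual components are
Legendrian. For immersed components these equations are transverse on the
stratum, by Proposition \ref{smooth} and homogeneity. We solve them, and
obtain a smooth germ on which the $\eps_j$ are still among the coordinates. If
all nonconstant components are immersed, $Z_\beta$ is cut out on this germ by
the $r_j$.

For a doubling we treat $B$ as a single component. One more equation $r_0$
then remains. We may take it to come from a linear form on
$H^0(\omega_B(\sum z_j)\otimes L)$ that is nonzero on the one-dimensional
subspace $H^0(\omega_B\otimes L)$. Every cover of a fiber is Legendrian, so
$r_0$ lies in the ideal of the $\eps_j$. We claim that
\begin{equation}\label{ramified}
\partial r_0/\partial\eps_j\ne0\quad\text{if $B$ is smooth and is ramified at
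$z_j$.}
\end{equation}
By duality we may assume that $R$ is the pencil $x=y=0$. Let $z$ be a
coordinate on $B$. Up to an additive constant, the derivative of $(x,y)$ on
$B$ with respect to $\eps_j$ is $\lambda\,(1,p(z_j))/(z-z_j)$. Here
$\lambda\ne0$, because the attached branch is not tangent to $R$. The
derivative of $f^*\theta$ on $B$ is therefore
$$
\lambda\,\frac{p(z)-p(z_j)}{(z-z_j)^2}\,dz .
$$
If $z_j$ is a ramification point, this is a nonzero element of
$H^0(\omega_B\otimes L)$. This proves (\ref{ramified}).

\subsection*{The virtual class}
For fixed $f_0$ and $R$, the doublings form a surface $S$. Taking the branch
divisor maps $S$ to $\operatorname{Sym}^2R\cong\pp$. Let $H$ be the pullback
of the class of a line. Each $z_j$ has two possible positions, and the cover
has an involution, so
\begin{equation}\label{Hsquare}
\int_SH^2=2^{k-1}.
\end{equation}
Write the cover as $\eta^2=Q(p)$, with $Q$ a binary quadratic form. The line
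$H^0(\omega_B\otimes L)$ is generated by $dp/\eta$, so its class is $H/2$. The
differential of the cover at $z_j$ vanishes simply along $\eta(z_j)=0$. Hence
the cotangent line at $z_j$ also has class $H/2$.

\begin{prop}\label{class}
Modulo cycles of rank at most $n-1$,
$$
[Z_\beta]^{\vir}=\sum_{\tau}\frac{[V_\tau]}{|\operatorname{Aut}\tau|}+\xi,
$$
where $\tau$ runs over the trees without bad edges. The class $\xi$ is
supported on the closure of the doublings, and its restriction to a general
surface $S$ is $\frac{k+1}2H$.
\end{prop}

\begin{proof}
We may discard closed subsets of dimension at most $n$ and closed subsets of
rank at most $n-1$. By Proposition \ref{dimension}, this leaves the general
members of the $V_\tau$ and the doublings. We may also discard the finitely
many points of each $S$ at which two of the $z_j$ are ramification points, or
one of them lies on a contracted component.

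At a general member of $V_\tau$ all nodes are ordinary. By (\ref{residue}),
the ideal of $Z_\beta$ is generated by the $\eps_j$. So $V_\tau$ occurs with
multiplicity one, and the gluing map has degree $|\operatorname{Aut}\tau|$.

At a remaining doubling, the same ideal is again generated by the $\eps_j$, by
(\ref{residue}) and (\ref{ramified}). Thus $Z_\beta$ is smooth of dimension
$n+2$ there, and $\xi=c_1(\calF/N)$. Along $S$, the bundle $\calF$ is an
extension of trivial bundles and $H^0(\omega_B\otimes L)$. The bundle $N$ is
an extension of trivial bundles and the $k$ tangent lines $T_{z_j}B$. Hence
$\xi|_S=H/2+kH/2$.
\end{proof}

\subsection*{The boundary}
We now turn to $V_\beta$ itself, with $n\ge4$.

\begin{prop}\label{boundary}
The general member of a divisor of rank $n$ in
$V_\beta\setminus V^\circ_\beta$ is one of the following:
\begin{enumerate}
\item[(a)] a simple map with two components, tangent at their node;
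\item[(b)] a simple map with three components attached to a contracted one;
\item[(c)] a doubling in which $B$ is smooth and is ramified at both of its
nodes, and there are just two other components.
\end{enumerate}
Conversely, $V_\beta$ contains the general maps of types (b) and (c), and
those of type (a) in which one component is a fiber. It is smooth at these
points, and each $\eps_j$ is a reduced local equation of its boundary.
\end{prop}

\begin{proof}
No member of $V_\beta$ has an ordinary node. If the general member of the
divisor is simple, then by Proposition \ref{dimension} it has defect one,
which gives (a) or (b).

Otherwise it is a doubling in which every node of $f_0$ lies on $R$ and every
$z_j$ lies over a branch point. Thus $k\le2$, and $k=2$ gives (c). Since
$n\ge4$, we have $k\ne0$.

Suppose that $k=1$ and, by duality, that $R$ is a pencil. Take a one-parameter
family of members of $V^\circ_\beta$ converging to our map, project it to
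$\pp$, and contract $B$. We obtain a family of maps from smooth curves, whose
special member is an immersion at the point of attachment. The tangent flag is
then a regular function on the family near that point. By uniqueness of stable
limits, $B$ cannot occur.

For the converse we use the local equations. Off the boundary we may divide
$r_j$ by $\eps_j$.

(a) Say that the fiber is a pencil. The other component is general in its
family, by its rank, and the node is at one of its ordinary cusps. So $a_1$
vanishes simply as the node moves along this component. The equation
$a_1+O(\eps_1)=0$ defines a smooth germ, transverse to $\eps_1=0$.

(b) The three tangent vectors $v_1,v_2,v_3$ are pairwise independent, as in
Lemma \ref{glue}. With a coordinate $z$ on the contracted component, the map
is given there by
\begin{equation}\label{bubble}
\text{constant}+\sum_j\frac{\eps_jv_j}{z-z_j}+O(\eps^2).
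\end{equation}
By (\ref{residue}), up to a common sign,
$$
\frac{r_j}{\eps_j}=\sum_{i\ne j}c_{ji}\eps_i+O(\eps^2),\qquad
c_{ji}=\frac{d\theta(v_j,v_i)}{(z_j-z_i)^2}\ne0 .
$$
The equations for $j=1,2$ define a smooth germ on which the three $\eps_j$
differ by units.

(c) The functions $a_1,a_2$ are local coordinates on $S$. By
(\ref{ramified}), $r_0=g_1\eps_1+g_2\eps_2$ with units $g_1,g_2$. The
equations $r_1/\eps_1=r_2/\eps_2=r_0=0$ define a smooth germ with the asserted
property.

In each case the general point of the germ has smooth domain. It is a
birational map, because the special member has a component of multiplicity
one. So the germ is that of $V_\beta$.
\end{proof}

The tautological line bundle $\mathcal T\subset\rho^*T_\pp$ has class
$2h-\hd$. On the universal curve over $V_\beta$, the differential of
$\rho\circ e$ is a section $s$ of $\omega_\pi\otimes e^*\mathcal T$. It
vanishes simply along $\calK$. It also vanishes along the components of
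singular curves that $\rho$ contracts.

\begin{prop}\label{orders}
Over the divisors of Proposition \ref{boundary}, the order of $s$ along a
component $F$ that covers a pencil is
\begin{enumerate}
\item[(1)] $2$, if $F$ is a component in type (a) or an outer component in
type (c);
\item[(2)] $3$, if $F$ is a component in type (b);
\item[(3)] $1$, if $F$ is the double cover in type (c).
\end{enumerate}
\end{prop}

\begin{proof}
Restrict to a disc with parameter $\eps$, transverse to the boundary. The
total space is smooth, and $\operatorname{div}s=\calK+\sum m_FF$. Here $m_F>0$
exactly when $\rho$ contracts $F$. We use two facts. First, if $F$ meets $F'$,
then $s/\eps^{m_F}$ vanishes on $F$ at the node, as a logarithmic form, to
order at least $m_{F'}-m_F$. Second, if $F$ has degree one over a pencil and
meets only $F'$, then $\omega\otimes\mathcal T$ has degree $-2$ on $F$. Thus
$-2=\calK\cdot F+m_{F'}-m_F$, and $m_F\ge m_{F'}+2$.

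In case (1), the map from the adjacent component to $\pp$ is simply ramified
at the node. So $s$ has logarithmic order $2$ there, and the two facts give
$m_F=2$. In case (3) the logarithmic order is $1$, so $m_F=1$.

In case (2), the contracted component $F_0$ has $m_{F_0}=1$, for the same
reason. Hence $m_F\ge3$. By (\ref{bubble}), $s/\eps$ restricts on $F_0$ to the
differential of a function with two simple poles. A function of degree two has
only simple critical points, so the logarithmic order at the node with $F$ is
at most $2$. Hence $m_F\le3$.
\end{proof}

\section{Potentials}\label{potentials}

Let $t=\sum t_sT_s$, $q=e^{t_1}$ and $\qd=e^{t_3}$. All our potentials are
power series in $q,\qd$ with coefficients polynomial in $t_2,t_4,t_5$. They
are graded by the total degree $n$. Define
$$
\Phi=\sum_\beta\int_{V_\beta}\exp\bar t,\qquad
\Psi=\sum_\beta\int_{[Z_\beta]^{\vir}}\exp\bar t .
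$$
Put $P=t_2^2/2+t_5$ and $\Pd=t_4^2/2+t_5$. By (\ref{enum}),
\begin{equation}\label{Phi}
\Phi=qP+\qd\Pd+\sum N_{d,\kappa}(a,b,c)\,q^d\qd^{\,2d-2-\kappa}\,
\frac{t_2^at_4^bt_5^c}{a!\,b!\,c!}.
\end{equation}
Subscripts denote derivatives with respect to the $t_s$, and
$\Psi[\gamma,\gamma',\dots]$ denotes the derivative in the directions
$\gamma,\gamma',\dots$. Put $\nabla F=\sum F_sT_{5-s}$ and
\begin{align*}
F\circ F'&=\int_I\ell\,\nabla F\,\nabla F'\\
&=(F_1+F_3)F'_5+F_5(F'_1+F'_3)+F_2F'_2+F_4F'_4+2F_2F'_4+2F_4F'_2 .
\end{align*}

We also need three series $\Omega,\Theta,\calC$ with values in $A^*(I)$. They
are defined by
\begin{align*}
\int_I\gamma\,\Omega&=\sum_\beta\int_{V_\beta}\pi_*(Ke^*\gamma)\exp\bar t,\\
\int_I\gamma\,\Theta&=\sum_\beta\int_{[Z_\beta]^{\vir}}\pi_*(Ke^*\gamma)
\exp\bar t,\\
\int_I\gamma\,\calC&=\sum C_{d,\kappa}(a,b,c;\gamma)\,
q^d\qd^{\,2d-2-\kappa}\,\frac{t_2^at_4^bt_5^c}{a!\,b!\,c!}.
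\end{align*}
Finally, write $\sigma=\rho^*\rho_*$, $\sd=\check\rho^*\check\rho_*$ and
$w=\nabla\Phi$. Thus $\sigma\alpha$ is the class swept out by the pencils that
meet a cycle of class $\alpha$. The terms of $w$ coming from pencils and from
lines are
$$
E=\exp(\sigma t)=\qd(1+t_4h+\Pd h^2),\qquad
\Ed=\exp(\sd t)=q(1+t_2\hd+P\hd^2).
$$

\begin{prop}\label{wdvv}
The expression
\begin{equation}\label{assoc}
\Psi[\alpha\alpha',\gamma,\gamma']+\Psi[\alpha,\alpha',\gamma\gamma']
+\Psi[\alpha,\alpha']\circ\Psi[\gamma,\gamma']
\end{equation}
is symmetric in the four classes $\alpha,\alpha',\gamma,\gamma'$. Moreover
\begin{equation}\label{trr}
\Big(\frac{\partial}{\partial t_1}+\frac{\partial}{\partial t_3}\Big)^2
\int_I\gamma\,\Theta=\Psi[\gamma,\ell^2]-2\Psi[\gamma\ell,\ell]
+\Psi[\gamma]\circ\Psi[\ell,\ell].
\end{equation}
\end{prop}

\begin{proof}
Pull back $c_{\mathrm{top}}(\calF)\exp\bar t$ to the spaces of pointed maps.
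On a boundary divisor where both sides have nonzero degree, $\bar t$ is
additive, and the residue at the node $z$ gives an exact sequence
$$
0\to\calF_1\oplus\calF_2\to\calF\to L_z\to0 .
$$
So such a divisor contributes a product of integrals over the two sides,
joined by $\ell$ times the diagonal. On a divisor where one side is contracted
and carries two markings, the two classes at those markings are multiplied.
Therefore (\ref{assoc}) is the integral over the divisor $D(12\mid34)$ of
$\overline M_{0,4}(I,\beta)$, summed over $\beta$. Its symmetry follows from
the linear equivalence of the three divisors of this kind \cite{FP}.

On $\overline M_{0,3}(I,\beta)$, the cotangent class at the first marking is
the sum of the divisors that separate it from the other two. The pullback of
$K$ from $\overline M_{0,1}(I,\beta)$ is this class minus the divisors on
which the first marking lies on a contracted side; see \cite{GKP}. The divisor
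with all three markings on the contracted side contributes zero, since the
modulus of that side is unconstrained. Inserting $\gamma,\ell,\ell$ at the
markings gives (\ref{trr}).
\end{proof}

\begin{prop}\label{inverse}
Let $u=t+\nabla\Psi(t)$. Then
\begin{align}
\nabla\Psi(t)&=\nabla\Phi(u),\label{legendre}\\
\Theta(t)&=\Big(\Omega+w^2+E^2\big(\tfrac12\sigma w-\tfrac34\big)
+\Ed^2\big(\tfrac12\sd w-\tfrac34\big)\Big)(u).\label{theta}
\end{align}
\end{prop}

\begin{proof}
The class $\xi$, and the classes $[V_\tau]$ for trees with a bad edge, have
rank at most $n$. By Lemma \ref{negligible} and Proposition \ref{class},
$$
\Psi=\sum_{\text{all }\tau}\frac1{|\operatorname{Aut}\tau|}
\int_{V_\tau}\exp\bar t .
$$
Taking the gradient marks a vertex. A tree with a marked vertex consists of
that vertex and an unordered collection of trees, each attached to it at a
marked vertex through the diagonal. Summing over these collections by Taylor's
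formula gives (\ref{legendre}).

On a glued curve, $K$ restricts on each component to the canonical class plus
the nodes. Hence on $V_\tau$ the class $\pi_*(Ke^*\gamma)$ is the sum of the
corresponding classes of the vertices, plus twice the sum of the pullbacks of
$\gamma$ at the edges. Over all trees, the vertex terms add up to $\Omega(u)$
and the edge terms to $w(u)^2$.

We must remove the trees with bad edges. Those with two or more have rank at
most $n-1$ and contribute zero. If there is exactly one bad edge, its node
moves freely along a fiber. Only the term of that edge depends on the position
of the node, so all other terms vanish. The surviving terms add up to
$E(u)^2+\Ed(u)^2$.

It remains to add the contribution of $\xi$. Represent $\gamma$ and the other
conditions by general cycles. They select finitely many general surfaces $S$,
transversally, and each condition met by $R$ counts twice. If the cycle
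representing $\gamma$ meets a component other than $R$, then $K$ is trivial
along $S$ at that point, and we get zero. If it meets $R$, its inverse image
is a double cover of $S$ on which $K=H/2$. By (\ref{Hsquare}) we then get
$$
\int_S\tfrac{k+1}2H\cdot H=\tfrac{k+1}4\,2^k .
$$
With $w=w(u)=\nabla\Psi(t)$, the doubled pencils therefore contribute
$$
\exp(2\sigma t)\sum_{k\ge0}\frac{k+1}4\,\frac{(2\sigma w)^k}{k!}
=\tfrac14(1+2\sigma w)\,E(u)^2 .
$$
The doubled lines contribute the dual expression. Adding the three parts gives
(\ref{theta}).
\end{proof}

\begin{prop}\label{cusp}
In total degrees $n\ge4$,
\begin{equation}\label{cuspeq}
\begin{split}
\calC=\Omega+(2h-\hd)w
&-E\,\sigma\Big(2\,\calC+\Ed^2\,\sd w+\tfrac32\big((w-E)^2-\Ed^2\big)\Big)\\
&-\tfrac12E^2(\sigma w)^2 .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
The divisor of $s$ has class $K+e^*(2h-\hd)$, which gives
$\Omega+(2h-\hd)w$. We subtract its components other than $\calK$. Those over
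divisors of rank less than $n$ contribute zero, as in Lemma \ref{negligible}.
So do those on which the map to $I$ is constant, since the integrand is pulled
back from the base. The rest are listed in Proposition \ref{orders}, and by
Kleiman's theorem they are counted as follows.
\begin{itemize}
\item Type (a): a pencil at a cusp of another curve. This gives
$E\,\sigma\calC$, with order $2$.
\item Type (c): a pencil attached to a doubled line, which meets one more
curve. This gives $\frac12E\,\sigma(\Ed^2\sd w)$, with order $2$. The factor
$\frac12$ comes from the involution of the cover.
\item Type (b): a pencil through a common point of two curves, which are not
pencils and are not both lines. This gives
$\frac12E\,\sigma((w-E)^2-\Ed^2)$, with order $3$.
\item Type (c): a doubled pencil meeting an unordered pair of curves. This
gives $\frac12E^2(\sigma w)^2$, with order $1$. Here the involution cancels
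the degree of the cover.
\end{itemize}
Subtracting these four terms, multiplied by their orders, gives
(\ref{cuspeq}).
\end{proof}

\section{Recursive formulas}\label{recursion}

\begin{thm}\label{main}
For all $d\ge2$ and $\kappa\ge0$, the following algorithm determines every
characteristic number $N_{d,\kappa}(a,b,c)$ and every characteristic number
$C_{d,\kappa}(a,b,c;\gamma)$, for $\gamma\in\{1,h,h^2,\hd,\hd^2,h^2\hd\}$.

(1) Compute $\Psi$ from its terms of total degree at most three,
\begin{align*}
&qP+\qd\Pd+q\qd\,(t_4P+t_2\Pd)\\
&\qquad+\tfrac12q^2\qd\,(P^2+2t_2t_4P+t_2^2\Pd)
+\tfrac12q\qd^2(\Pd^2+2t_2t_4\Pd+t_4^2P),
\end{align*}
by means of the recursions
\begin{align*}
\Psi_{2jk}&=\Psi_{1j}\circ\Psi_{1k}-\Psi_{11}\circ\Psi_{jk}
&&(j,k\in\{2,5\}),\\
\Psi_{4jk}&=\Psi_{3j}\circ\Psi_{3k}-\Psi_{33}\circ\Psi_{jk}
&&(j,k\in\{4,5\}),\\
\Psi_{555}&=\Psi_{15}\circ\Psi_{45}-\Psi_{14}\circ\Psi_{55}.
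\end{align*}

(2) Compute $\Phi$, whose coefficients are the numbers $N_{d,\kappa}(a,b,c)$,
from
$$
(\Phi_1+\Phi_3)\big(qe^{\Psi_4},\ \qd e^{\Psi_2},\ t_2+\Psi_3,\ t_4+\Psi_1,\
t_5\big)=(\Psi_1+\Psi_3)(q,\qd,t_2,t_4,t_5).
$$

(3) Compute $\Theta$ from (\ref{trr}), then $\Omega$ from (\ref{theta}), and
then $\calC$ from (\ref{cuspeq}).
\end{thm}

\begin{proof}
The only nonempty $V_\beta$ with $n\le3$ are the families of fibers. So the
initial terms in (1) are the contributions of the alternating chains of one,
two or three fibers.

The recursions are the symmetry of (\ref{assoc}) for the quadruples
$(h,h,T_j,T_k)$, $(\hd,\hd,T_j,T_k)$ and $(h,\hd^2,T_5,T_5)$. In total degree
$n$, their right sides involve only terms of $\Psi$ of lower total degree.
They determine the coefficient of $t_2^at_4^bt_5^c$ in the following three
cases, respectively: $a\ge1$ and $a+c\ge3$; $b\ge1$ and $b+c\ge3$; $c\ge3$. In
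every other case $a+c\le2$ and $b+c\le2$. Then $n+1=a+b+2c\le4$, and the
coefficient is among the initial terms.

The equation in (2) is (\ref{legendre}), paired with $\ell$. The substitution
is the identity up to terms of higher total degree, so it can be inverted
degree by degree. In total degree $n$ we have $\Phi_1+\Phi_3=n\Phi$, which
determines $\Phi$.

In total degree $n$, the left side of (\ref{trr}) is $n^2\int\gamma\,\Theta$.
This determines $\Theta$. Equation (\ref{theta}) determines $\Omega$, by
inverting the same substitution. The right side of (\ref{cuspeq}) involves
$\calC$ only in lower total degree, and $\calC$ has no terms of total degree
less than four. This determines $\calC$. The enumerative meaning of the
coefficients was established in (\ref{enum}).
\end{proof}

The first case in which step (2) leaves a nonzero remainder, beyond the
fibers, is $\beta=(2,2)$. The first recursion gives the coefficient of
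$q^2\qd^2$ in $\Psi_{222}$ as
$$
\tfrac12t_2^2+8t_2t_4+\tfrac{19}2t_4^2+4t_5 .
$$
Step (2) subtracts from $\Psi$ the contribution
$(t_4P+t_2\Pd)(P+\Pd+2t_2t_4)$ of the chains of four fibers. Its third
derivative in $t_2$ is $6t_2t_4+\frac{15}2t_4^2+3t_5$. What remains gives the
classical numbers of conics:
$$
N_{2,0}(5,0,0)=1,\quad N_{2,0}(4,1,0)=2,\quad N_{2,0}(3,2,0)=4,\quad
N_{2,0}(3,0,1)=1 .
$$

The first family that is neither treated in \cite{EK} nor dual to one treated
there consists of the quartics with two cusps and a node, for which
$\beta=(4,4)$. For hand calculation, Proposition \ref{boundary} offers a
shortcut. Impose $a$ point conditions and $b=8-a$ tangent conditions. On the
resulting family of curves, $h-\hd$ has relative degree zero. Its
self-intersection is therefore minus the sum, over all nodes, of the square of
its degree on one side of the node. Since $(h-\hd)^2=-h^2-\hd^2$, we obtain
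$$
N_{4,2}(a+1,b,0)+N_{4,2}(a,b+1,0)=\Delta_1+2\Delta_2 .
$$
Here $\Delta_1$ counts nodal cubics with a flex tangent, together with the
dual configurations. The number $\Delta_2$ counts cuspidal cubics with a
tangent line and the pencil at its point of contact. Starting from the tables
for cubics in \cite{EK}, one finds that both numbers equal
$2256,\ 4692,\ 8232,\ 11796,\ 13368$ for $a=8,7,6,5,4$. Duality gives
$N_{4,2}(a,b,0)=N_{4,2}(b,a,0)$, and Table 6.1 follows.

\begin{center}
\medskip
\begin{tabular}{|r|c|c|c|c|c|}\hline
$a$ & $0,\ 9$ & $1,\ 8$ & $2,\ 7$ & $3,\ 6$ & $4,\ 5$\\ \hline
$N_{4,2}(a,9-a,0)$ & 2052 & 4716 & 9360 & 15336 & 20052\\ \hline
\end{tabular}

\smallskip
{\bf Table 6.1} Rational quartics with two cusps.
\end{center}

\end{document}
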